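\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\hat}{\widehat}

\title{On anomalous diffusion in the Kraichnan model\\ through an explicit Fourier weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Rowan's theorem on anomalous diffusion in the Kraichnan model on the torus, with its full dependence on the H\"older exponent, the small scale cutoff, and the diffusivity. We write down a norm, equivalent to the $L^2$ norm, whose mean square decays exponentially by Gr\"onwall's inequality. The verification uses one-variable calculus and the symmetries of $\Z^d$. No functional inequality or heat kernel estimate is needed. A variant of the same norm determines the joint limits of cutoff and diffusivity in which the anomaly occurs.
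\end{abstract}

\section{Introduction}

The Kraichnan model describes a passive scalar $\theta$ on $\T^d$, $d\geq 2$, which solves the Stratonovich equation
\begin{equation}
\label{eq.spde}
d\theta_t=\kappa\Delta\theta_t\,dt-\nabla\theta_t\cdot\circ\, dU_t .
\end{equation}
The velocity $u=\partial_tU$ is Gaussian, divergence-free, and white in time. It has H\"older exponent $\alpha$ on length scales above $\eta$ and is smooth below. In Section~\ref{s.model} we define the model and derive the equation for the energy spectrum of $\theta$. In Section~\ref{s.ad} we deduce anomalous diffusion from one pointwise inequality, which is proved in Appendix~\ref{a.generator}. Section~\ref{s.range} contains a refinement that the main proof does not use.

\subsection{Background and motivation}

The model was introduced in~\cite{Kr68}. That it dissipates the scalar even as $\kappa\to0$ was explained in~\cite{BGK98}, and the associated splitting of particle trajectories was established in~\cite{LJR02}. Rowan~\cite{Ro24} proved exponential decay on the torus, uniformly in $\kappa$ and in the initial data. His proof studies the degenerate parabolic equation for the two-point correlation. It combines a lower bound on the diffusion matrix, a weighted Poincar\'e inequality, a weighted interpolation inequality, and Nash's estimate of the fundamental solution. Both weighted inequalities are derived from those of Caffarelli, Kohn, and Nirenberg.

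A second approach uses the closed equation for the spectrum $\E|\hat\theta_t(k)|^2$, found for instance in~\cite[Lemma 2]{Ga20}. Luo, Tang, and Zhao~\cite{LTZ24} proved mixing by estimating $\ell^p$ norms of the spectrum with a lattice Poincar\'e inequality. Rowan~\cite{Ro25} proved a weighted lattice Poincar\'e inequality and obtained anomalous dissipation and regularization for a broad class of noises; see also~\cite{LT26}. The decay estimate stated for the isotropic model in~\cite[Theorem 1.3]{Ro25} has no cutoff, and its rate is allowed to depend on $\alpha$.

Closest to our argument are the direct computations of negative Sobolev norms on $\R^d$. These are due to Coti Zelati, Drivas, and Gvalani~\cite{CDG23} for smooth self-similar fields, and to Coghi and Maurelli~\cite{CM23} and Galeati, Grotto, and Maurelli~\cite{GGM26} for rough fields. They rely on rotation invariance, as does the regularity theory of~\cite{DGP25}. The lack of this symmetry on the torus has been an obstacle to using them there; see the introductions of~\cite{GGM26,LT26}.

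\subsection{Contributions of this paper}

We give a new proof of the following result, which is~\cite[Theorem 1.1]{Ro24}. As in that paper, constants may depend on the fixed cutoff profile $\rho$ of Subsection~\ref{ss.drift}. When $\eta=0$ we read $\eta^{-1}=\infty$ and $\log\kappa/\log\eta=0$.

\begin{theorem}[Rowan]
\label{thm.ad}
There is a constant $C=C(d)$ with the following property. Let $\alpha\in(0,1)$, $\eta\in[0,C^{-1})$, and $\kappa\in(0,C^{-1})$, and let $\theta$ solve~\eqref{eq.spde} with mean-zero initial data $\theta_0\in L^2(\T^d)$. Then for every $t>0$,
\[
\E\|\theta_t\|_{L^2(\T^d)}^2\leq\exp\Big(\frac{C}{1-\alpha}\Big(\frac{\log\kappa}{\log\eta}\lor1\Big)\Big)e^{-t/C}\|\theta_0\|_{L^2(\T^d)}^2 .
\]
\end{theorem}

The proof shows that $\sum_kV(k)\,\E|\hat\theta_t(k)|^2$ decays at a fixed exponential rate, where
\begin{equation}
\label{eq.weight}
V(k):=\big(1+|k|^{-2s_0/N}\big)^N,\qquad
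N:=\Big\lceil\frac{1}{1-\alpha}\Big(\frac{\log\kappa}{\log\eta}\lor1\Big)\Big\rceil,\qquad s_0:=10^{-6}.
\end{equation}
Since $1\leq V\leq2^N$, this is the theorem. By the binomial formula, the weighted sum is a positive combination of the quantities $\E\|\theta_t\|_{\dot H^{-s}}^2$ with $0\leq s\leq s_0$. We show that each term with $s>0$ decreases at a rate controlled by the preceding term.

The required inequality, Proposition~\ref{prop.powers}, is a lattice version for small $s$ of the main estimate of~\cite{GGM26}. It has no lower order error term and is uniform in $\alpha$ and $\eta$. The observation that replaces rotation invariance is this: once the velocity modes $j$ and $-j$ are paired, their contribution to the growth of $\log|k|$ is a \emph{convex} function of the squared sine of the angle between $j$ and $k$. The mean of that squared sine is the same on a lattice sphere as on a round one.

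Three ideas in the background are well known. Reading anomalous dissipation as the escape to infinity of a Markov chain on frequencies appears in~\cite{BFM11} for a dyadic model. Lyapunov functions are a standard test for such escape; see~\cite{MP14}. The passage from growth of a logarithm to decay of small negative moments is familiar from the theory of Lyapunov exponents; see~\cite{BS88}. What we add is the convexity argument on the lattice and the weight~\eqref{eq.weight}. Apart from It\^o calculus, the only result we quote is the standard well-posedness of~\eqref{eq.spde} for $\kappa>0$.

\section{Kraichnan model}
\label{s.model}

We write $\T^d=\R^d/2\pi\Z^d$, $\Z^d_0=\Z^d\setminus\{0\}$, and $f(x)=\sum_k\hat f(k)e^{ik\cdot x}$. From now on, sums over $j$ and $k$ run over $\Z_0^d$ unless otherwise indicated. The constants $c,C>0$ depend only on $d$ and $\rho$.

\subsection{Specification of the velocity field}
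\label{ss.drift}

Let $\rho:[0,\infty)\to[0,1]$ be smooth, nonincreasing, and rapidly decaying, with $\rho(0)=1$. Fix $b\in(0,1]$ with $\rho(b)\geq1/2$. We assume throughout that
\[
0<\alpha<1,\qquad 0\leq\eta\leq b/2,\qquad 0<\kappa<1 .
\]
Let $\Pi_j$ be the orthogonal projection onto $j^\perp$. The velocity has covariance $\delta(t-t')D(x-x')$, where
\[
D(x):=\sum_jw_j\Pi_je^{ij\cdot x},\qquad w_j:=|j|^{-d-2\alpha}\rho(\eta|j|).
\]
Note that $\sum_jw_j<\infty$. Concretely, $U_t(x)=\sum_j\sqrt{w_j}\,\Pi_jB^j_t\,e^{ij\cdot x}$, where the $B^j$ are $\mathbb{C}^d$-valued Brownian motions with $B^{-j}=\overline{B^j}$ and $\E\,B^j_t\otimes\overline{B^l_t}=t\,\delta_{jl}I$.

\subsection{Specification of the SPDE and its energy spectrum}

As in~\cite{Ro24}, equation~\eqref{eq.spde} is understood in its It\^o form,
\begin{equation}
\label{eq.ito}
d\theta_t=\big(\kappa I+\tfrac12D(0)\big):\nabla^2\theta_t\,dt-\nabla\theta_t\cdot dU_t .
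\end{equation}
The noise coefficient has squared Hilbert--Schmidt norm $\int\nabla\theta\cdot D(0)\nabla\theta$, so the equation is coercive for $\kappa>0$. By the variational theory~\cite[Theorems 4.2.4 and 4.2.5]{LR15}, it has a unique adapted solution belonging to $L^2(\Omega;C([0,T];L^2)\cap L^2([0,T];H^1))$ for every $T$. Since $U$ is divergence-free, this solution almost surely satisfies
\begin{equation}
\label{eq.energy}
\|\theta_t\|_{L^2}^2+2\kappa\int_0^t\|\nabla\theta_\tau\|_{L^2}^2\,d\tau=\|\theta_0\|_{L^2}^2 .
\end{equation}
Its mean is conserved, and we take it to be zero. Set $a_t(k):=\E|\hat\theta_t(k)|^2$, so that $\sum_ka_t(k)=(2\pi)^{-d}\E\|\theta_t\|_{L^2}^2$. For bounded $V:\Z^d_0\to\R$, define
\[
LV(k):=\sum_jw_j|\Pi_jk|^2\big(V(k+j)-V(k)\big).
\]
Terms with $\Pi_jk=0$, including the term $j=-k$, are always read as zero.

\begin{proposition}
\label{prop.spectrum}
Suppose that $V:\Z_0^d\to\R$ is bounded and that $LV-2\kappa|k|^2V\leq-\mu V$ on $\Z^d_0$ for some $\mu\in\R$. Then for all $t\geq0$,
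\[
\sum_kV(k)a_t(k)\leq e^{-\mu t}\sum_kV(k)a_0(k).
\]
\end{proposition}

\begin{proof}
Since $\Pi_j(k-j)=\Pi_jk$, the $k$th Fourier coefficient of~\eqref{eq.ito} is
\[
d\hat\theta_t(k)=-\Big(\kappa|k|^2+\frac12\sum_jw_j|\Pi_jk|^2\Big)\hat\theta_t(k)\,dt-i\sum_j\sqrt{w_j}\,\hat\theta_t(k-j)\,\Pi_jk\cdot dB^j_t .
\]
Apply It\^o's formula to $|\hat\theta_t(k)|^2$. The stochastic integral has mean zero by~\eqref{eq.energy}, so
\[
\partial_ta_t=La_t-2\kappa|k|^2a_t .
\]
We multiply by $V$, integrate in time, and sum over $k$. Everything converges absolutely, because
\[
\sum_{k,j}w_j|\Pi_jk|^2\big(a_t(k+j)+a_t(k)\big)\leq2\sum_jw_j\sum_k|k|^2a_t(k)
\]
and $\sum_k|k|^2a_t(k)$ is integrable in time by~\eqref{eq.energy}. The coefficient $w_j|\Pi_jk|^2$ is invariant under $(k,j)\mapsto(k+j,-j)$, so we may move $L$ onto $V$. Thus $\sum_kVa_t$ is absolutely continuous, and for almost every $t$,
\[
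\frac{d}{dt}\sum_kVa_t=\sum_k\big(LV-2\kappa|k|^2V\big)a_t\leq-\mu\sum_kVa_t .
\]
Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Anomalous diffusion for the Kraichnan model}
\label{s.ad}

The rate at which the flow strains the scalar at frequency $k$ is measured by
\[
\lambda(k):=\big(|k|\land\eta^{-1}\big)^{2-2\alpha}.
\]
The next proposition makes this precise. Its proof is the content of Appendix~\ref{a.generator}.

\begin{proposition}
\label{prop.powers}
There is $c_0>0$, depending only on $d$ and $\rho$, such that for all $s\in[0,s_0]$ and $k\in\Z_0^d$,
\[
L\big(|\cdot|^{-2s}\big)(k)\leq-c_0\,s\,\lambda(k)\,|k|^{-2s}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.ad}]
Take $V$ and $N$ from~\eqref{eq.weight}, and write $z:=|k|^{-2s_0/N}\in(0,1]$, so that $V=\sum_{n=0}^N\binom Nnz^n$. Proposition~\ref{prop.powers} with $s=s_0n/N$ gives
\begin{equation}
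\label{eq.binomial}
LV\leq-c_0s_0\lambda\sum_{n=0}^N\frac nN\binom Nnz^n=-c_0s_0\lambda z(1+z)^{N-1}\leq-\frac{c_0s_0}{2}\lambda z\,V .
\end{equation}
If $\kappa|k|^2\leq1$, the choice of $N$ ensures both
\[
|k|^{2/N}\leq|k|^{2-2\alpha}\qquad\text{and}\qquad|k|^{2/N}\leq\kappa^{-1/N}\leq\eta^{-(2-2\alpha)}.
\]
Hence $z^{-1}\leq|k|^{2/N}\leq\lambda$, and $LV\leq-\frac12c_0s_0V$. If instead $\kappa|k|^2>1$, we use only that $LV\leq0$ and $2\kappa|k|^2V\geq2V$. In either case,
\[
LV-2\kappa|k|^2V\leq-\mu V,\qquad\mu:=\tfrac12c_0s_0\land2 .
\]
Since $1\leq V\leq2^N$, Proposition~\ref{prop.spectrum} yields $\E\|\theta_t\|_{L^2}^2\leq2^Ne^{-\mu t}\|\theta_0\|_{L^2}^2$. Finally, $N\leq\frac{2}{1-\alpha}\big(\frac{\log\kappa}{\log\eta}\lor1\big)$, so the theorem holds with $C=\max(2/b,1/\mu)$.
\end{proof}

\section{The range of joint limits with anomalous diffusion}
\label{s.range}

For fixed $\alpha$, Theorem~\ref{thm.ad} is uniform when $\kappa$ is at least a power of $\eta$. Two more choices of weight show that $\kappa$ may be as small as $\exp(-M\eta^{2\alpha-2})$ for any fixed $M$, and no smaller.

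\begin{proposition}
\label{prop.range}
For all mean-zero $\theta_0\in L^2(\T^d)$ and $t>0$,
\begin{equation}
\label{eq.improved}
\E\|\theta_t\|_{L^2}^2\leq2^{2+\frac1{1-\alpha}}\exp\big(\eta^{2-2\alpha}|\log\kappa|\big)e^{-t/C}\|\theta_0\|_{L^2}^2 .
\end{equation}
Conversely, fix $\alpha$, $t$, and $\theta_0$. If $\eta^{2-2\alpha}|\log\kappa|\to\infty$, then $\E\|\theta_t\|_{L^2}^2\to\|\theta_0\|_{L^2}^2$.
\end{proposition}

\begin{proof}
This time let $N:=\lceil\frac1{1-\alpha}\rceil$, $z:=|k|^{-s_0/N}$, $\gamma:=\frac12s_0\eta^{2-2\alpha}$, and $W:=|k|^{-2\gamma}(1+z)^N$. Expanding as in~\eqref{eq.binomial} and using $z\geq|k|^{2\alpha-2}$, we find
\[
LW\leq-\frac{c_0s_0}{2}\lambda\Big(\eta^{2-2\alpha}+\frac{z}{1+z}\Big)W\leq-\frac{c_0s_0}{4}W .
\]
Set $V:=W+\kappa^\gamma$. Then $LV=LW\leq0$ everywhere, and $V\leq2W$ where $\kappa|k|^2\leq1$. So Proposition~\ref{prop.spectrum} applies with $\mu=\frac18c_0s_0\land2$. Since $\kappa^\gamma\leq V\leq2^{N+1}$, we obtain~\eqref{eq.improved}.

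For the converse, let $A:=\sum_jw_j|j|^2\leq C(\alpha)\eta^{2\alpha-2}$ and $V:=|k|^2\land M$. If $|k|^2>M$, then $LV(k)\leq0$. Otherwise,
\[
LV(k)\leq\sum_jw_j|\Pi_jk|^2\big(2k\cdot j+|j|^2\big)\leq A|k|^2=AV(k),
\]
because the terms odd in $j$ cancel. Applying Proposition~\ref{prop.spectrum} and sending $M\to\infty$ gives $\E\|\nabla\theta_t\|_{L^2}^2\leq e^{At}\|\nabla\theta_0\|_{L^2}^2$. By~\eqref{eq.energy}, the expected loss of energy up to time $t$ is at most $2\kappa te^{At}\|\nabla\theta_0\|_{L^2}^2$, which tends to $0$ if $\theta_0\in H^1$. General data follow by density, since the solution map is a linear contraction in $L^2$.
\end{proof}

\appendix

\section{Control on the generator}
\label{a.generator}

\begin{proof}[Proof of Proposition~\ref{prop.powers}]
Fix $k$. For $j\in\Z_0^d$, let $\phi_j$ be the angle between $j$ and $k$, and put
\[
p_j:=\sin^2\phi_j,\qquad r_j:=\frac{|j|^2}{|k|^2},\qquad Y_j:=\frac{|k+j|^2}{|k|^2}=1+2\sqrt{r_j}\cos\phi_j+r_j .
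\]
Let $J:=\{j\in\Z_0^d:|j|\leq2|k|\}$ and
\[
m_j:=w_j|j|^21_{\{j\in J\}},\qquad\Lambda:=\sum_jm_j,\qquad S:=\sum_jm_j(2p_j-1)^2=\sum_jm_j\cos^2(2\phi_j).
\]
Since $d\geq2$, the weight $m_j$ is a nonincreasing function of $|j|$, and $m_j\leq1$. Each lattice sphere $\{j\in\Z_0^d:|j|=R\}$ is invariant under permutations and sign changes of the coordinates, so the mean of $j\otimes j/|j|^2$ over it is $I/d$. Therefore
\begin{equation}
\label{eq.mean}
\text{the mean of $2p_j-1$ over each lattice sphere is $1-2/d\geq0$.}
\end{equation}
We will prove, in three steps, that
\begin{equation}
\label{eq.three}
|k|^{2s}L\big(|\cdot|^{-2s}\big)(k)\leq-\frac{s}{100}S+16s^2\Lambda,\qquad S\geq\frac{\Lambda}{44},\qquad\Lambda\geq c\lambda(k).
\end{equation}
These imply the proposition, since $16s_0<1/4400$.

\medskip
\textit{Step 1.} The terms of $L(|\cdot|^{-2s})(k)$ with $j\notin J$ have $|k+j|>|k|$ and so are nonpositive. Dropping them,
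\[
|k|^{2s}L\big(|\cdot|^{-2s}\big)(k)\leq\sum_{j\in J}\frac{m_j}{r_j}\,p_j\,(Y_j^{-s}-1).
\]
For $Y>0$ and $s\in[0,1]$, the bound $\log Y^s\leq Y^s-1$ and the power series of $\cosh(s\log Y)$ give
\[
Y^{-s}-1+s\log Y\leq Y^{-s}+Y^s-2\leq s^2\big(Y^{-1}+Y-2\big)=s^2\frac{(Y-1)^2}{Y}.
\]
For $j\in J$ we have $r_j\leq4$, so $(Y_j-1)^2\leq16r_j$. Also $Y_j=p_j+(\cos\phi_j+\sqrt{r_j})^2\geq p_j$. Hence
\[
p_j(Y_j^{-s}-1)\leq-s\,p_j\log Y_j+16s^2r_j .
\]
Now pair $j$ with $-j$. Since $Y_jY_{-j}=(1-r_j)^2+4r_jp_j$, we obtain
\begin{equation}
\label{eq.paired}
|k|^{2s}L\big(|\cdot|^{-2s}\big)(k)\leq-\frac s2\sum_{j\in J}\frac{m_j}{r_j}\,g_{r_j}(p_j)+16s^2\Lambda,
\end{equation}
where
\[
g_r(p):=p\log Z,\qquad Z:=(1-r)^2+4rp .
\]
For $r\in(0,4]$, the function $g_r$ is continuous on $[0,1]$ with $g_r(0)=0$. On $(0,1]$ we have $4rp\leq Z\leq25$, and so
\[
g_r'(p)=\log Z+\frac{4rp}{Z},\qquad g_r''(p)=\frac{4r}{Z}\Big(2-\frac{4rp}{Z}\Big)\geq\frac{4r}{25}.
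\]
At $p=\frac12$ we have $Z=1+r^2$, so $g_r(\frac12)\geq0$ and $g_r'(\frac12)\geq0$. By Taylor's theorem,
\[
g_r(p)\geq\tfrac12g_r'(\tfrac12)\,(2p-1)+\frac{r}{50}(2p-1)^2\qquad\text{for }p\in[0,1].
\]
Insert this in~\eqref{eq.paired}. As $m_j$ and $r_j$ are constant on lattice spheres, the linear terms have a nonnegative sum by~\eqref{eq.mean}. The quadratic terms sum to $S/50$. This proves the first bound in~\eqref{eq.three}.

\medskip
\textit{Step 2.} If $d\geq3$, Jensen's inequality and~\eqref{eq.mean} give $S\geq(1-2/d)^2\Lambda\geq\Lambda/9$.

Let $d=2$. The injective map $j\mapsto j':=(j_1-j_2,j_1+j_2)$ rotates by $\pi/4$ and dilates by $\sqrt2$. Thus $\cos^2(2\phi_j)+\cos^2(2\phi_{j'})=1$ and $m_j\geq m_{j'}\geq m_{2j}$, so
\[
2S\geq\sum_j\big(m_j\cos^2(2\phi_j)+m_{j'}\cos^2(2\phi_{j'})\big)\geq\sum_jm_{2j}=:\Lambda'.
\]
The four terms with $|j|=1$ show that $\Lambda'\geq4\cdot2^{-2\alpha}\rho(2\eta)\geq\frac12$. To compare $\Lambda$ with $\Lambda'$, move each odd coordinate of $j\in\Z_0^2$ one step toward zero. Eight points are sent to the origin, and each has weight at most $1$. The others are sent into $2\Z_0^2$, at most six to one, and their weights do not decrease. Hence
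\[
\Lambda\leq8+6\Lambda'\leq22\Lambda'\leq44S .
\]

\medskip
\textit{Step 3.} Let $R:=2|k|\land b\eta^{-1}\geq2$. There are at least $cR^d$ points $j\in\Z_0^d$ with $|j|\leq R$, and each has $m_j\geq\frac12R^{2-d-2\alpha}$. So $\Lambda\geq\frac c2R^{2-2\alpha}\geq\frac c2b^2\lambda(k)$, which is the last bound in~\eqref{eq.three}.
\end{proof}

\end{document}
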